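\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bb}{\bar\beta}
\newcommand{\db}{\bar\partial}
\newcommand{\stm}[1]{\medskip\noindent{\bf #1}\ \ }
\newcommand{\pf}{\smallskip\noindent{\em Proof: }}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\title{SQUARE-INTEGRABLE SECTIONS ON $K_{\bf C}/(P,P)$\\ FOR KAC--MOODY GROUPS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be the unitary form of the Kac--Moody group of an indecomposable
symmetrizable Cartan matrix of size $r$. When $K$ is compact, Chuah built a model
for $K$ out of square-integrable holomorphic sections on the spaces
$K_{\bf C}/(P,P)$, following a scheme of A.S.~Schwarz. We determine how far
such a realization of the highest weight modules extends: it exists if and only if
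the Cartan matrix is of finite or affine type. In indefinite type, no non-trivial
integrable highest weight module is square-integrable for any invariant measure,
even on the formal completion of the flag variety. With at most $2^r$
exceptions, the invariant norm of such a module is not the $L^2$-norm of any
measure, invariant or not. The obstruction lies at a zero of the Weyl denominator.
\end{abstract}

\section{INTRODUCTION}

Let $\g$ be the Kac--Moody algebra of an indecomposable symmetrizable generalized
Cartan matrix. It is of finite, affine or indefinite type. Let
$\alpha_1,\dots,\alpha_r$ be the simple roots, fix fundamental weights
$\omega_1,\dots,\omega_r$, and let $P_+=\sum{\bf Z}_{\ge0}\,\omega_i$. For
$\lambda\in P_+$, the irreducible module $L(\lambda)$ has a positive definite
contravariant inner product $\la\,,\ra$, which we take linear in the second
variable. We fix a highest weight vector $v_\lambda$ of norm one. Each simple root
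gives a group $K_i=SU(2)$ acting unitarily on $L(\lambda)$, and $K$ denotes the
group they generate.

A {\em model} for a compact group is a unitary representation containing each
irreducible exactly once \cite{GZ}. La, Nelson and Schwarz \cite{LNS} proposed to
obtain models from square-integrable holomorphic sections on a ``model space''.
Their aim was to treat infinite dimensional groups. For compact $K$ the proposal was
examined on $K_{\bf C}/N$ by Chuah and Guillemin \cite{CG}, and completed by Chuah
\cite{Ch} with the help of the spaces $K_{\bf C}/(P,P)$.

In infinite dimensions there is no Haar measure, and the main difficulty is to find
a measure in which to integrate. Pickrell \cite{Pi} set up this problem for
Kac--Moody groups. He constructed invariant measures, including measures with values
in line bundles, on formal completions of loop groups and their flag spaces. Another
construction for loop groups is due to Baverez \cite{Ba}. The parallel problem for
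the Virasoro algebra is studied in \cite{AM}, \cite{BJ}. To our knowledge, neither
existence nor non-existence was known for any Kac--Moody group of indefinite type.
This paper solves the problem for all non-trivial integrable highest weight modules
of all these groups.

To allow as many measures as possible, we work on a formal completion. Let
$\hat L(\lambda)$ be the direct product of the weight spaces of $L(\lambda)$.
Identify $L(\nu+\kappa)$ with the submodule of $L(\nu)\otimes L(\kappa)$ generated by
$v_\nu\otimes v_\kappa$, and put
\[
X=\Big\{x=(x_\lambda)\in\prod_{\lambda\in P_+}\hat L(\lambda)\ ;\
x_0=1,\ x_\nu\otimes x_\kappa=x_{\nu+\kappa}\ \mbox{ for all }\nu,\kappa\Big\}.
\]
This is the multicone over Kashiwara's flag scheme \cite{Kas}. All measures on $X$
are positive Borel measures for the product topology. For a cell $\sigma$ of the
closed Weyl chamber, let $X_\sigma$ consist of the $x$ such that $x_\lambda\ne0$
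exactly when $\lambda\in\overline\sigma$. In finite type, $X$ is the affine closure
of $K_{\bf C}/N$ and the $X_\sigma$ are the spaces $K_{\bf C}/(P,P)$ \cite{GJS}. In
general, the orbits of the minimal group and of its formal completion map to $X$, so
measures on them give measures on $X$.

The sections of weight $\lambda$ are the functions $x\mapsto\la u,x_\lambda\ra$ with
$u\in L(\lambda)$. They form a space $R_\lambda$, the restricted dual of $L(\lambda)$.
We call a measure $\mu$ on $X$ {\em $\lambda$-invariant} if
\[
\int G(kx_\lambda)\,d\mu=\int G(x_\lambda)\,d\mu
\]
for all $k\in K$ and all Borel functions $G\ge0$ on $\hat L(\lambda)$ with
$G(cx)=|c|^2G(x)$, $c\in{\bf C}$. This covers invariant measures on flag varieties
with values in a line bundle, as in \cite{Pi}. It also covers every $K$-invariant
measure on $X$ or on some $X_\sigma$, such as the weighted measures in \cite{Ch}. Our
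first result is

\stm{Theorem I}{\em Let $\g$ be of indefinite type, let $0\ne\lambda\in P_+$, and let
$\mu$ be $\lambda$-invariant. If a non-zero element of $R_\lambda$ is
square-integrable, then $x_\lambda=0$ almost everywhere.}

\medskip

One might hope to save the construction by giving up invariance of the measure, and
asking only that it reproduce the invariant norm. We call $\mu$
{\em $\lambda$-unitarizing} if
\begin{equation}\label{eq:unit}
\int\la u,x_\lambda\ra\la x_\lambda,u'\ra\,d\mu=\la u,u'\ra
\quad\mbox{for all }u,u'\in L(\lambda).
\end{equation}
This fails as well.

\stm{Theorem II}{\em Let $\g$ be of indefinite type, and suppose that
$\lambda-2\omega_i\in P_+$ for some $i$. Then there is no $\lambda$-unitarizing
measure on $X$.}

\medskip

The hypothesis excludes only $2^r$ weights. In the remaining types we construct the
measures, and obtain

\stm{Theorem III}{\em The following are equivalent.

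(i) $\g$ is of finite or affine type.

(ii) For every cell $\sigma$ and every $\lambda\in\sigma\cap P_+$, there is a
$\lambda$-unitarizing measure $\mu_\lambda$ on $X_\sigma$.

(iii) There is a $\lambda$-unitarizing measure on $X$ for infinitely many $\lambda$.

\noindent When they hold, the direct sum of the closures of $R_\lambda$ in
$L^2(\mu_\lambda)$ is a unitary $K$-representation containing each $R_\lambda$
exactly once.}

\medskip

So the $L^2$ form of the Borel--Weil theorem stops at affine type; it is false for
$E_{10}$, for example. The implication (i)$\Rightarrow$(ii) is classical in finite
type, and for loop groups it belongs to the work cited above. We include a short
uniform proof for completeness. The new results are Theorems I and II.

We do not decide whether the flag variety of an indefinite group carries an invariant
probability measure, which is the case $\lambda=0$. Nor do we exclude non-invariant
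unitarizing measures for the exceptional weights of Theorem II.

The idea of the proof is as follows. In indefinite type the root multiplicities grow
exponentially, so the Weyl denominator vanishes inside the Weyl chamber. A
unitarizing measure expresses the character of $L(\lambda)$ as the mean of a positive
random variable, and this mean has at most a pole at such a zero. We use the Casimir
operator to derive a differential inequality for a fractional moment of the same
variable. The inequality forces the fractional moment to blow up faster than
H\"older's inequality allows. The use of the Casimir operator goes back to
Freudenthal's multiplicity formula, and is related to the equation of \cite{ABRR}
for fusion operators.

\section{MEASURES ON $X$}

In this section we collect the algebraic facts that we need, and reduce Theorems I
and II to the case of a Lorentzian root lattice.

We use the standard invariant form $(\,,)$ to identify the Cartan subalgebra $\h$
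with $\h^*$. Sums and products over $\alpha$ run over the positive roots, each
repeated according to its multiplicity. By \cite[Theorems 2.2 and 11.7]{K} there are
dual bases $e_\alpha,f_\alpha$ of the positive and negative root spaces such that
$[e_\alpha,f_\alpha]=\alpha$, and $e_\alpha^*=f_\alpha$ on each $L(\nu)$. Let $\rho$
be a Weyl vector and $|\beta|$ the height of $\beta$. For $x\in\hat L(\nu)$, let
$x^\beta$ be the component of weight $\nu-\beta$. We regard $x^0$ as the number
$\la v_\nu,x\ra$.

On the weight space $L(\nu)_{\nu-\beta}$, the Casimir operator
\cite[Corollary 2.6]{K} gives
\begin{equation}\label{eq:cas}
2\sum_\alpha f_\alpha e_\alpha=c_\beta,\qquad
c_\beta=2(\nu+\rho,\beta)-(\beta,\beta).
\end{equation}
If this space is non-zero, then by \cite[Proposition 11.4]{K}
\begin{equation}\label{eq:wt}
(\nu-\beta,\nu-\beta)\le(\nu,\nu),\qquad c_\beta>0\ \mbox{ for }\beta\ne0.
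\end{equation}
It follows from (\ref{eq:cas}) and $[e_\alpha,f_\alpha]=\alpha$ that a fixed element
of $\g$ has norm $O(1+|\beta|)$ on $L(\nu)_{\nu-\beta}$. Let $h_k,h^k$ be dual bases
of $\h$. Applying the Casimir operator to $L(\nu+\kappa)\subset L(\nu)\otimes L(\kappa)$
gives Kostant's quadratic relations (see \cite{PK}): for $x\in X$,
\begin{equation}\label{eq:kos}
\Big(\sum_kh_k\otimes h^k+\sum_\alpha(e_\alpha\otimes f_\alpha+f_\alpha\otimes e_\alpha)\Big)
\,x_\nu\otimes x_\kappa=(\nu,\kappa)\,x_\nu\otimes x_\kappa .
\end{equation}

\stm{Lemma 2.1}{\em Let $\mu$ be $\lambda$-invariant, and suppose that a non-zero
element of $R_\lambda$ is square-integrable. Then either $x_\lambda=0$ almost
everywhere, or a positive multiple of $\mu$ is $\lambda$-unitarizing. Further,
$x_\lambda^0\ne0$ for almost every $x$ with $x_\lambda\neq0$.}

\pf The vectors $u$ for which $\la u,x_\lambda\ra$ is square-integrable form a non-zero
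subspace stable under each $K_i$. These groups act locally finitely, so the subspace
is stable under $[\g,\g]$, and hence is all of $L(\lambda)$. The left side of
(\ref{eq:unit}) is then a $K_i$-invariant Hermitian form for each $i$. So it is
contravariant, and is a multiple of $\la\,,\ra$. This proves the first claim. It
also shows that $\mu$ is $\sigma$-finite on $\{x_\lambda\ne0\}$.

Fix $u$ and $i$. Let $U$ be the finite dimensional span of $K_iu$, and $p_U$ the
orthogonal projection onto it. Put
$B=\{x\in\hat L(\lambda)\,;\,\la u,x\ra=0,\ p_Ux\ne0\}$. For each $x$, the set of
$k\in K_i$ with $kx\in B$ has Haar measure zero. Indeed it is empty if $p_Ux=0$, and
otherwise it is the zero set of a non-zero real analytic function. Averaging
$G=1_B\|p_Ux\|^2$ over $K_i$, we get $\int G(x_\lambda)\,d\mu=0$. Thus, almost
everywhere, $\la u,x_\lambda\ra=0$ implies $\la f_{\alpha_i}u,x_\lambda\ra=0$.
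Starting from $u=v_\lambda$ and repeating, we see that $x_\lambda^0=0$ implies
$x_\lambda=0$ almost everywhere. \qed

We say that $\g$ is {\em Lorentzian} if the form has signature $(r-1,1)$ on the real
span of the roots. The Cartan matrix is then invertible, so this span is
$\h_{\bf R}^*$.

\stm{Proposition 2.2}{\em It suffices to prove Theorems I and II for Lorentzian $\g$.}

\pf By Lemma 2.1, in both theorems we have to rule out a $\lambda$-unitarizing
measure. Choose $i$ with $\lambda-\omega_i\in P_+$ in Theorem I, and with
$\lambda-2\omega_i\in P_+$ in Theorem II. Let $J$ be minimal among the connected
subdiagrams of indefinite type that contain $i$.

A spanning tree of $J$ has a leaf $j\ne i$. Then $J\setminus\{j\}$ is connected, so
it is of finite or affine type. If it is of finite type, the form on the span of $J$
is positive definite on a hyperplane and has a negative vector. If it is affine, with
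null root $\delta$, then $(\delta,\alpha_j)<0$. So $\delta$ and $\alpha_j$ span a
plane of signature $(1,1)$, whose orthocomplement is positive definite. In both cases
the subalgebra $\g_J$ is Lorentzian.

Let $p$ retain the components $x^\beta$ with $\beta$ supported in $J$. It maps
$\hat L(\nu)$ onto the corresponding completed irreducible $\g_J$-module. It commutes
with $\g_J$ and respects tensor products, so it induces a map from $X$ to the space
$X_J$ of $\g_J$. Write $\lambda=\lambda'+\lambda''$, with $\lambda'$ supported in $J$
and $\lambda''$ outside $J$. Then
$p\,x_\lambda=x_{\lambda''}^0\,p\,x_{\lambda'}$. Hence the image of
$|x^0_{\lambda''}|^2\mu$ in $X_J$ is $\lambda'$-unitarizing, and it is
$\lambda'$-invariant if $\mu$ is $\lambda$-invariant. The coefficient of $\omega_i$
is the same in $\lambda'$ as in $\lambda$. \qed

\section{THE WEYL DENOMINATOR}

From now until the end of \S4, $\g$ is Lorentzian. We shall find a zero of the Weyl
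denominator at which the normal vector has negative norm.

Let $C\subset\h^*_{\bf R}$ be the open chamber, where $(\alpha_i,H)>0$ for all $i$.
Let $Y$ be the interior of the set of $H\in C$ for which
$\sum_\alpha e^{-(\alpha,H)}$ converges. It is convex, and it is non-empty because
there are at most $r^n$ roots of height $n$. Also $\overline Y+C\subset Y$. The
series
\[
D(H)=\sum_{w\in W}\det(w)\,e^{-(\rho-w\rho,H)}
\]
over the Weyl group is real analytic on all of $C$, since the $\rho-w\rho$ are
distinct non-negative integral combinations of simple roots. On $Y$ we have the
denominator identity \cite[\S10.4]{K}
\[
D(H)=\prod_\alpha\big(1-e^{-(\alpha,H)}\big)>0 .
\]
For $H\in Y$, put
\[
a(H)=\sum_\alpha e^{-(\alpha,H)}\alpha .
\]

\stm{Proposition 3.1}{\em There exist $H_0\in C\cap\partial Y$, an integer $m\ge1$,
and a vector $\xi$ with $(\xi,\xi)=-1$ and $(\alpha_i,\xi)\ge0$ for all $i$, with the
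following property. For small $s>0$ the point $H_s=H_0+s\xi$ lies in $Y$, and
\[
D(H_s)\ge c\,s^m,\qquad a(H_s)=-\frac ms\,\xi+O(1),
\]
where $c>0$ is constant.}

\pf We first show that $C\cap\partial Y$ is not empty. There is a positive root
$\gamma$ with $(\gamma,\gamma)<0$, and all its positive multiples are roots
\cite[Theorem 5.6, Proposition 5.5]{K}. The Lie algebra
$\oplus_{k\ge1}\g_{k\gamma}$ is free on homogeneous generators
\cite[Corollary 11.12]{K}. It is not one dimensional, so it has at least two
generators and grows exponentially. Hence $t\rho\notin Y$ for small $t>0$, and
$Y\ne C$.

Next, $D$ vanishes on $C\cap\partial Y$. For $H$ in this set, $-\log D(tH)$ is a
Dirichlet series in $t$ with positive coefficients and abscissa of convergence $1$.
By Landau's theorem it is singular at $t=1$. As $D$ is analytic, $D(H)=0$.

Choose $H_0\in C\cap\partial Y$ where the order of vanishing $m$ of $D$ is smallest.
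By semi-continuity, the order is $m$ at all nearby points of $\partial Y$. Some
derivative $\ell$ of $D$ of order $m-1$ has $d\ell(H_0)\ne0$, and it vanishes on
$\partial Y$ near $H_0$. The boundary of an open convex set is a topological
hypersurface, so near $H_0$ it coincides with $\{\ell=0\}$. Therefore $D=\ell^mu$
near $H_0$, with $u$ analytic and $u(H_0)\ne0$. We choose the sign of $\ell$ so that
$\ell>0$ in $Y$.

Take gradients with respect to $(\,,)$. Then $\nabla\log D=\sum_{k\ge1}a(kH)$. The
terms with $k\ge2$ have a bounded sum near $H_0$, since $2H_0\in Y$. So
\begin{equation}\label{eq:a}
a=m\,\frac{\nabla\ell}{\ell}+O(1)\quad\mbox{in $Y$, near }H_0 .
\end{equation}
The reflection $s_i$ permutes the positive roots other than $\alpha_i$, preserving
multiplicities. A pair $\alpha,s_i\alpha$ contributes
$(\alpha,\alpha_i)\big(e^{-(\alpha,H)}-e^{-(s_i\alpha,H)}\big)\le0$ to
$(a(H),\alpha_i)$. Hence $(a(H),\alpha_i)\le(\alpha_i,\alpha_i)$. Multiply
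(\ref{eq:a}) by $\ell$ and pass to the boundary. We find that at each point of
$\partial Y$ near $H_0$, the normal $n=\nabla\ell$ satisfies
\[
n=\sum n_i\alpha_i\ \mbox{ with }n_i\ge0,\qquad (n,\alpha_i)\le0\ \mbox{ for all }i .
\]
In particular $(n,n)\le0$.

We claim that $(n,n)<0$ at one of these points. If $(n,n)=0$, then $(n,\alpha_i)=0$
for all $i$ in the support $S$ of $n$, so the components of $S$ are affine. A
Lorentzian space has no two independent orthogonal null vectors. So $S$ is connected,
and $n$ is a multiple of its null root $\delta_S$. There are finitely many such
directions. If $(n,n)$ vanished identically near $H_0$, the direction of $n$ would be
locally constant. Then $D$ would vanish on an open part of the hyperplane
$(\delta_S,H-H_0)=0$, and so on its whole intersection with $C$. This intersection
contains the ray $H_0+t\sum_{j\notin S}\omega_j$, $t\ge0$. As $t\to\infty$, $D$ tends
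along the ray to the Weyl denominator of $S$ at $H_0$. That is a convergent product
of positive factors, because affine root multiplicities are bounded. This
contradiction proves the claim.

Move $H_0$ to a point where $(n,n)<0$, scale $\ell$ so that $(n,n)=-1$ there, and put
$\xi=-n$. Then $\ell(H_s)=s+O(s^2)$, and the proposition follows from $D=\ell^mu$ and
(\ref{eq:a}). \qed

\section{SQUARE-INTEGRABLE SECTIONS}

We now prove Theorems I and II together. Suppose that $\mu$ is $\lambda$-unitarizing,
and that we are in one of the following cases. In each case we fix a decomposition
$\lambda=\nu+\kappa$ and an exponent $\theta$.

\smallskip
{\em Case A:} $\lambda\ne0$ and $\mu$ is $\lambda$-invariant. Put $\nu=\lambda$,
$\kappa=0$, $\theta=\frac14$.

{\em Case B:} $\lambda-2\omega_i\in P_+$. Put $\nu=\omega_i$,
$\kappa=\lambda-\omega_i$, $\theta=1$.

\smallskip\noindent
We discard the points with $x_\lambda=0$. In Case A we may then assume that
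$x_\lambda^0\ne0$, by Lemma 2.1.

For $H\in Y$, let $q$ be the operator which multiplies each component $x^\beta$ by
$e^{-(\beta,H)}$, and let $N(x)=N_H(x)=\la x,qx\ra$. By (\ref{eq:unit}),
\begin{equation}\label{eq:chi}
\int N(x_\lambda)\,d\mu=\chi(H):=\sum_\beta e^{-(\beta,H)}\dim L(\lambda)_{\lambda-\beta}
\le\frac1{D(H)},
\end{equation}
since $L(\lambda)$ is a quotient of a Verma module. So for almost every $x$, the
number $N(x_\lambda)=N(x_\nu)N(x_\kappa)$ is finite for all $H\in Y$. Put
\[
y=\frac{q^{1/2}x_\nu}{N(x_\nu)^{1/2}},\qquad
E\,\phi(\beta)=\sum_\beta\phi(\beta)\|y^\beta\|^2,\qquad \bb=E\,\beta .
\]
Thus $y$ is a unit vector, and $E$ is an average that depends on $x$ and $H$.

Call a function of $x$ {\em tame} if it is bounded by a constant times
\[
\sum_\beta(1+|\beta|)^pe^{-(\beta,H)}\|x_\lambda^\beta\|^2
\]
for some $p$. A tame function is bounded by a multiple of
$N_{(1-\eta)H}(x_\lambda)$ for every $\eta>0$, so it is integrable. By H\"older's
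inequality, the product of $N(x_\lambda)$ with finitely many moments $E|\beta|^p$ is
tame. The same holds for the analogous moments formed from $x_\kappa$.

The fractional moment that we study is
\[
Z(H)=\int F\,d\mu,\qquad F=N(x_\nu)^\theta\,|x_\nu^0|^{2-2\theta}\,|x_\kappa^0|^2
\le N(x_\lambda).
\]
It satisfies
\begin{equation}\label{eq:up}
Z(H)\le\chi(H)^{1/2}.
\end{equation}
In Case A, H\"older's inequality and $\int|x_\lambda^0|^2d\mu=1$ give
$Z\le\chi^{1/4}\le\chi^{1/2}$. In Case B we have
$F=N(x_\nu)|x^0_{\lambda-2\nu}|\cdot|x^0_\lambda|$. The square of the first factor is
at most $N(x_\lambda)$, so the Cauchy--Schwarz inequality applies.

To bound $Z$ from below, we integrate by parts. For $V\in\g$, let $\partial_V$ and
$\db_V$ be the derivatives $\partial/\partial z$ and $\partial/\partial\bar z$ at
$z=0$ along $x+zVx$. They act simultaneously on $x_\nu$ and $x_\kappa$, and
\[
\partial_V\la x,Ax\ra=\la x,AVx\ra,\qquad \db_V\la x,Ax\ra=\la Vx,Ax\ra .
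\]
We drop the index $\alpha$ from $e_\alpha,f_\alpha$ when no confusion is possible,
and write $N$ for $N(x_\nu)$ and $\Phi=\la y,ey\ra$. Then
\begin{equation}\label{eq:der}
\begin{array}{ll}
\partial_eN=e^{(\alpha,H)/2}N\Phi,\quad&
\partial_fN=e^{-(\alpha,H)/2}N\overline\Phi,\\[1mm]
\partial_e\partial_fN=N\|ey\|^2,&
\db_f\partial_fN=e^{-(\alpha,H)}N\|fy\|^2 .
\end{array}
\end{equation}
Since $\|fy\|^2=\|ey\|^2+(\alpha,\nu-\bb)$ and $|\Phi|\le\|ey\|$, it follows that
\begin{equation}\label{eq:psh}
\db_f\partial_f\log N=e^{-(\alpha,H)}\big(\|fy\|^2-|\Phi|^2\big)
\ge e^{-(\alpha,H)}(\alpha,\nu-\bb).
\end{equation}

\stm{Lemma 4.1}{\em The function $\sum_\alpha|\partial_e\partial_fF|$ is tame, and}
\[
2\sum_\alpha\partial_e\partial_fF
=\theta F\Big(2(\lambda+\rho,\bb)-E(\beta,\beta)+(1-\theta)(\bb,\bb)\Big).
\]

\pf In Case B both sides vanish where $x_\kappa^0=0$, and $x^0_\kappa\ne0$ implies
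$x_\nu^0\neq0$. So in both cases we may assume $x_\nu^0x_\kappa^0\ne0$. Since
$(fx)^0=0$, we have $\partial_fF=\theta F\,\partial_fN/N$. By (\ref{eq:der}),
\begin{equation}\label{eq:two}
\partial_e\partial_fF=\theta F\left(\|ey\|^2-(1-\theta)|\Phi|^2
+\frac{\partial_fN}{N}\Big((1-\theta)\frac{(ex_\nu)^0}{x_\nu^0}
+\frac{(ex_\kappa)^0}{x_\kappa^0}\Big)\right).
\end{equation}
The terms are summed by the identities
\begin{align*}
2\sum_\alpha\|ey\|^2&=2(\nu+\rho,\bb)-E(\beta,\beta),\\
2\sum_\alpha|\Phi|^2&=2(\nu,\bb)-(\bb,\bb),\\
\sum_\alpha\frac{\partial_fN}{N}\,(ex_\tau)^0&=(\tau,\bb)\,x_\tau^0
\qquad(\tau=\nu,\kappa).
\end{align*}
The first is (\ref{eq:cas}). The second is (\ref{eq:kos}) for $x_\nu\otimes x_\nu$,
paired with $qx_\nu\otimes qx_\nu$. The third is (\ref{eq:kos}) for
$x_\nu\otimes x_\tau$, paired with $qx_\nu\otimes v_\tau$. Substituting them in
(\ref{eq:two}) gives the stated formula.

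It remains to check absolute convergence. We have $|\Phi|\le\|ey\|$, and
(\ref{eq:cas}) bounds $\sum_\alpha\|ey\|^2$ by a multiple of $E(1+|\beta|)^2$.
Likewise $\sum_\alpha e^{-(\alpha,H)}|(ex_\tau)^0|^2$ is at most $N(x_\tau)$ times a
multiple of the corresponding moment for $x_\tau$. By the Cauchy--Schwarz inequality,
the pairings above converge absolutely. Finally,
$F\,N(x_\tau)^{1/2}/|x_\tau^0|\le N(x_\lambda)$ for the terms which occur in
(\ref{eq:two}), namely $\tau=\nu$ in Case A and $\tau=\kappa$ in Case B. This gives
tameness. \qed

\stm{Lemma 4.2}{\em For every positive root vector $e=e_\alpha$,}
\[
\int\partial_e\partial_fF\,d\mu\ \ge\
\theta\,e^{-(\alpha,H)}\int F\,(\alpha,\nu-\bb)\,d\mu .
\]

\pf {\em Case B.} Here $F=\la x_\lambda,Ax_\lambda\ra$, where $A$ is the compression
to $L(\lambda)$ of the tensor product of $q$ with the projection onto $v_\kappa$. By
(\ref{eq:unit}),
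\[
\int\partial_e\partial_fF\,d\mu={\rm tr}\,(Afe)={\rm tr}\,(eAf)
=\int\db_f\partial_fF\,d\mu .
\]
The traces are taken weight by weight, and converge absolutely since $H\in Y$. By
(\ref{eq:der}),
$\db_f\partial_fF=e^{-(\alpha,H)}F\|fy\|^2\ge e^{-(\alpha,H)}F(\alpha,\nu-\bb)$.

\smallskip
{\em Case A.} Write $x$ for $x_\lambda$. Fix $0<\epsilon<1$, and let
$M=|x^0|^2+\epsilon N$. Let $\cal A$ be the span of the functions
\[
N^bM^{b'}\prod_{j=1}^k\la x,A_jx\ra,\qquad b+b'+k=1,
\]
where $b,b'$ are real, and each $A_j$ has the form $uqu'$ or $u\pi u'$. Here $u,u'$
lie in the enveloping algebra and $\pi$ is the projection onto $v_\lambda$. These
functions satisfy $G(cx)=|c|^2G(x)$. They are tame, because
$\epsilon N\le M\le2N$ and elements of $\g$ have norm $O(1+|\beta|)$ on weight
spaces. The space $\cal A$ is stable under all $\partial_V$ and $\db_V$.

Put $T_V=\partial_V-\db_{V^*}$. This derivation is complex linear in $V$ and sends
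$\la x,Ax\ra$ to $\la x,[A,V]x\ra$. Hence $[T_V,T_{V'}]=-T_{[V,V']}$. We claim that
\begin{equation}\label{eq:ibp}
\int T_VG\,d\mu=0\quad\mbox{for all }G\in{\cal A},\ V\in[\g,\g].
\end{equation}
The elements $V$ with this property form a Lie algebra. So it is enough to take $V$
in the Lie algebra of some $K_i$, and then $T_V$ is the derivative along $\exp(tV)$.

This flow preserves the sum of the weight spaces in each $\alpha_i$-string. If the
smallest height in the string is $n$, all its heights are $O(1+n)$. So on the string,
the norm defined by $N_{(1-\eta)H}$ changes under the flow by a factor at most
$e^{c|t|(1+n)}$. For small $\eta>0$ and all sufficiently small $|t|$, this gives
\[
N_{(1-\eta)H}(\exp(tV)x)\le c'\,N_{(1-2\eta)H}(x),
\]
and the right side is integrable. We may therefore differentiate the constant
function $t\mapsto\int G(\exp(tV)x)\,d\mu$ under the integral sign. This proves
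(\ref{eq:ibp}).

Let $F_\epsilon=N^\theta M^{1-\theta}$. Apply (\ref{eq:ibp}) with $V=e$ and
$G=\partial_fF_\epsilon$. By the Cauchy--Schwarz inequality,
$\db_f\partial_f\log M\ge0$. So
$\db_f\partial_fF_\epsilon\ge\theta F_\epsilon\,\db_f\partial_f\log N$, and
(\ref{eq:psh}) gives
\begin{equation}\label{eq:eps}
\int\partial_e\partial_fF_\epsilon\,d\mu=\int\db_f\partial_fF_\epsilon\,d\mu
\ge\theta\,e^{-(\alpha,H)}\int F_\epsilon\,(\alpha,\nu-\bb)\,d\mu .
\end{equation}

We now let $\epsilon\to0$. Put $\varrho=M/N$, so that $\epsilon\le\varrho\le2$. Then
\[
\partial_fF_\epsilon=\varphi\,\partial_fN,\qquad
\varphi=\theta\varrho^{1-\theta}+(1-\theta)\epsilon\varrho^{-\theta}.
\]
The function $\varphi$ is bounded, and $|d\varphi/d\varrho|\le\varrho^{-\theta}$. From
$\varrho=\epsilon+|x^0|^2/N$ we get
$|\partial_e\varrho|\le c\,\varrho^{1/2}\,E(1+|\beta|)^2$, with $c$ independent of
$\epsilon$. Since $\theta<\frac12$, the functions $\partial_e\partial_fF_\epsilon$
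have a common tame bound. They converge to $\partial_e\partial_fF$ because $x^0\ne0$.
The lemma follows from (\ref{eq:eps}) by dominated convergence. \qed

Summing Lemma 4.2 over $\alpha$ and using Lemma 4.1, we obtain, for all $H\in Y$,
\begin{equation}\label{eq:main}
\int F\Big(2(\lambda+\rho,\bb)-E(\beta,\beta)+(1-\theta)(\bb,\bb)\Big)d\mu
\ \ge\ 2\int F\,\big(a(H),\nu-\bb\big)\,d\mu .
\end{equation}
We evaluate this along the line $H_s$ of Proposition 3.1, and write $Z(s)=Z(H_s)$.

\stm{Proposition 4.3}{\em There is $c>0$ such that $Z(s)\ge c\,s^{1-2m}$ for small
$s>0$.}

\pf Tameness allows us to differentiate under the integral sign:
\[
Z'=-\theta\int F\,(\bb,\xi)\,d\mu,\qquad
Z''=\theta\int F\Big(E(\beta-\bb,\xi)^2+\theta(\bb,\xi)^2\Big)d\mu .
\]
Since $(\beta,\xi)\ge0$, we have $Z'\le0$. The form is positive definite on
$\xi^\perp$, so $-(\gamma,\gamma)\le(\gamma,\xi)^2$ for every real $\gamma$. Therefore
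\begin{align*}
-E(\beta,\beta)+(1-\theta)(\bb,\bb)
&=-E(\beta-\bb,\beta-\bb)-\theta(\bb,\bb)\\
&\le E(\beta-\bb,\xi)^2+\theta(\bb,\xi)^2 .
\end{align*}
Next, by (\ref{eq:wt}), the component of a weight $\nu-\beta$ in $\xi^\perp$ has
squared norm at most $(\nu,\nu)+(\nu-\beta,\xi)^2$. Hence
\begin{equation}\label{eq:ht}
|\beta|\le c_1\big(1+(\beta,\xi)\big)\quad\mbox{for all weights $\nu-\beta$ of }L(\nu).
\end{equation}
So for any bounded vector $\gamma$, the integral $\int F\,(\gamma,\bb)\,d\mu$ is
$O(Z+|Z'|)$.

Multiply (\ref{eq:main}) by $\theta$. Use $(a,\nu)\ge0$ and
$a(H_s)=-m\xi/s+O(1)$. For $0<s\le s_0$, with $s_0$ small, the result is
\begin{equation}\label{eq:ode}
Z''\ \ge\ \frac{2m}{s}\,|Z'|-c_2\big(|Z'|+Z\big).
\end{equation}

We check that $Z'(s_0)\ne0$. The module $L(\nu)$ has infinitely many weights, so by
(\ref{eq:ht}) one of them has $(\beta,\xi)>0$. It suffices to see that
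$x_\nu^\beta\neq0$ and $F>0$ on a set of positive measure. In Case A this follows from
(\ref{eq:unit}), as $F>0$ almost everywhere. In Case B, write a non-zero vector of
weight $\nu-\beta$ as $bv_\nu$, with $b$ in the enveloping algebra of the negative
root spaces. Then $\la bv_\nu\otimes v_\kappa,bv_\lambda\ra=\|bv_\nu\|^2>0$. So
$bv_\nu\otimes v_\kappa$ is not orthogonal to $L(\lambda)$, and (\ref{eq:unit}) gives
$\int\|x_\nu^\beta\|^2|x_\kappa^0|^2d\mu>0$.

The function $N$ is log-convex in $s$, hence so are $F$ and $Z$. It follows that
$|Z'|/Z\ge|Z'(s_0)|/Z(s_0)>0$ on $(0,s_0]$. Now (\ref{eq:ode}) becomes
\[
-\frac d{ds}\log|Z'|\ \ge\ \frac{2m}s-c_3 .
\]
Integrating from $s$ to $s_0$ gives $|Z'(s)|\ge c_4s^{-2m}$ with $c_4>0$. A second
integration proves the proposition. \qed

On the other hand, (\ref{eq:up}), (\ref{eq:chi}) and Proposition 3.1 give
$Z(s)=O(s^{-m/2})$. Since $m\ge1$, we have $2m-1>m/2$, and this contradicts
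Proposition 4.3. So neither Case A nor Case B can occur. By Lemma 2.1 and Proposition
2.2, Theorems I and II are proved.

\section{CONSTRUCTION OF A MODEL}

In this section $\g$ is of finite or affine type, so the form is positive
semi-definite on the span of the roots. We obtain a unitarizing measure as the limit
law of a diffusion. In finite type this is the known description of the Poisson kernel
by Brownian motion on a solvable group; see \cite{MM}, and \cite{Du} for the basic
identity in rank one.

\stm{Proposition 5.1}{\em For every $\lambda\in P_+$, there is a
$\lambda$-unitarizing probability measure on $X$.}

\pf By semi-definiteness, there is a Brownian motion $A_t$ with drift, taking values
in the dual of the real span of the roots, such that $A_t(\beta)$ has mean
$t(\lambda+\rho,\beta)$ and variance $t(\beta,\beta)/2$. With ${\bf E}$ denoting
expectation,
\begin{equation}\label{eq:gauss}
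{\bf E}\,e^{-2A_t(\beta)}=e^{-tc_\beta},\qquad
c_\beta=2(\lambda+\rho,\beta)-(\beta,\beta).
\end{equation}
Let $B^\alpha$ be independent complex Brownian motions, independent of $A$, with
${\bf E}|B_t^\alpha|^2=2t$. Solve
\[
dg_t=g_t\sum_\alpha e^{-A_t(\alpha)}f_\alpha\,dB^\alpha_t,\qquad g_0=1,
\]
in the pro-unipotent group of the negative root spaces. Each finite dimensional
quotient involves only finitely many roots. The equation is holomorphic, so its It\^o
and Stratonovich forms agree, and $g_t$ stays in the group. Since
$(\lambda+\rho,\alpha)>0$, the integrals $\int_0^\infty e^{-2A_t(\alpha)}dt$ are
almost surely finite. Hence $g_t$ converges to a limit $g$. Let $\mu$ be the law of
the point $x=(gv_\kappa)_{\kappa\in P_+}$ of $X$.

The vector $x_\lambda$ is a sum over sequences $\gamma_1,\dots,\gamma_k$ of positive
roots. The coefficient of $f_{\gamma_1}\cdots f_{\gamma_k}v_\lambda$ is
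\[
\int_{0<t_1<\dots<t_k}\ \prod_{j=1}^ke^{-A_{t_j}(\gamma_j)}\,dB_{t_j}^{\gamma_j}.
\]
Put $\beta_j=\gamma_j+\dots+\gamma_k$ and $t_0=0$, so that
$\sum A_{t_j}(\gamma_j)=\sum(A_{t_j}-A_{t_{j-1}})(\beta_j)$. Only sequences with
$f_{\gamma_1}\cdots f_{\gamma_k}v_\lambda\ne0$ matter, and for these all
$c_{\beta_j}>0$ by (\ref{eq:wt}). By the It\^o isometry and (\ref{eq:gauss}), their
coefficients are mutually orthogonal, with second moments $\prod_j2/c_{\beta_j}$.

So the operator defined by the left side of (\ref{eq:unit}) preserves weights, and on
$L(\lambda)_{\lambda-\beta}$ it equals
\[
\sum_{\gamma_1+\dots+\gamma_k=\beta}\ \prod_{j=1}^k\frac2{c_{\beta_j}}\ \,
f_{\gamma_1}\cdots f_{\gamma_k}\,\pi\,e_{\gamma_k}\cdots e_{\gamma_1},
\]
where $\pi$ is the projection onto $v_\lambda$. By (\ref{eq:cas}) and induction on
$|\beta|$, this is the identity. \qed

Let $\sigma$ be the cell containing $\lambda$. Replacing $x_\kappa$ by $0$ for all
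$\kappa\notin\overline\sigma$ moves the measure of Proposition 5.1 to $X_\sigma$,
without changing $x_\lambda$. This gives $\mu_\lambda$, and proves
(i)$\Rightarrow$(ii) in Theorem III. The implication (ii)$\Rightarrow$(iii) is clear,
and (iii)$\Rightarrow$(i) follows from Theorem II.

By (\ref{eq:unit}), the $L^2(\mu_\lambda)$-norm on $R_\lambda$ is the invariant norm.
So the closure $H_\lambda$ of $R_\lambda$ is a unitary $K$-representation, and
\[
\bigoplus_{\lambda\in P_+}H_\lambda
\]
contains each $R_\lambda$ exactly once. This completes the proof of Theorem III. In
indefinite type, by Theorem I, the corresponding sum for any choice of invariant
measures contains at most the trivial representation.

\end{document}
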